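\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\grad}{\operatorname{grad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thrm}{Theorem}
\newtheorem*{coro}{Corollary}

\begin{document}

\title{Equiboundedness of the Weil-Petersson metric\\ by change of base point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Wolpert's theorem that the derivatives of the Weil-Petersson metric at the origin of the Bers embedding are uniformly bounded. Quasi-Fuchsian reciprocity expresses the metric through the differential of the transition map between two Bers embeddings. The classical inner and outer radii of the embeddings then give bounds in the supremum norm, and self-adjointness transfers them to $L^2$. The constants are explicit and do not depend on the topological type. The bounds for the covariant derivatives of curvature follow.
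\end{abstract}

\section{Introduction.}

Each Riemann surface $R$ of finite hyperbolic area is the base point of a Bers embedding, which realizes Teichm\"uller space as a domain in the space of harmonic Beltrami differentials on $R$. That space has two natural norms. The $L^2$ norm gives Weil-Petersson length. The supremum norm gives the scale of the embedding: the image lies between the balls of radii $1$ and $3$. (For Schwarzian derivatives these are the familiar radii $\frac12$ and $\frac32$.) Wolpert \cite{W4} proved that, with displacement measured in the supremum norm, the initial derivatives of the metric in an $L^2$-orthonormal frame are bounded uniformly over all surfaces of a given topological type. We deduce his theorem from the two radii, in the following form. Write $d_v$ for the derivative in the direction $v$.

\begin{thrm}
Let $g_{i\bar j}$ be the components of the Weil-Petersson metric in the Bers embedding based at $R$, relative to an $L^2$-orthonormal basis of harmonic Beltrami differentials. For $k\ge1$ and harmonic Beltrami differentials $v_1,\dots,v_k$,
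\[
\big|d_{v_1}\cdots d_{v_k}\,g_{i\bar j}(0)\big|\,\le\,48\,(4k)^k\,\|v_1\|_\infty\cdots\|v_k\|_\infty .
\]
\end{thrm}

As in \cite{W4}, a comparison of the two norms turns this into bounds for directions of unit Weil-Petersson length. Let $\varrho$ be the smaller of $1$ and the systole of $R$.

\begin{coro}
On unit vectors, the $k^{th}$ initial derivatives of the metric are $O(\varrho^{-k/2})$ and the $m^{th}$ covariant derivatives of curvature are $O(\varrho^{-(m+2)/2})$, with constants depending only on the order. They are uniformly bounded over compact subsets of moduli space, and in directions parallel to the compactification divisor.
\end{coro}

Theorem \ref{final} gives the finer, direction-dependent bounds of \cite{W4}.

The idea is to treat the metric tensor as an operator. Let $F_\nu$ be the transition map from the embedding based at $R$ to the embedding based at the point with coordinate $\nu$. Reciprocity shows that
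\[
A(\mu,\nu)\,=\,dF_\nu(0)^{-1}\,dF_\nu(\mu)
\]
is holomorphic in $\mu$ and antiholomorphic in $\nu$, and that $A(\mu,\mu)$ is the metric at $\mu$. Both $F_\nu$ and its inverse send the unit ball into the ball of radius $3$, so Cauchy's inequalities bound the initial derivatives of $A$ as operators for the supremum norm. The real derivatives of $A(\mu,\mu)$ are self-adjoint. Their $L^2$ norms are therefore absolute values of eigenvalues, and obey the same bounds.

The proof in \cite{W4} estimates the variations of the hyperbolic metric and of the harmonic projection, using Schauder and Sobolev estimates, Green's operators and two applications of the implicit function theorem. We neither use nor reprove those auxiliary estimates. Our proof of the Theorem occupies Sections \ref{exchange} and \ref{variation} and rests on the textbook facts listed in Section \ref{review}. It also yields the main result of \cite{W1}, that the Bers embedding is a normal coordinate to all orders. The last two sections treat the Corollary.

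Reciprocity is due to McMullen \cite{Mc}, as is the method of controlling derivatives of Weil-Petersson quantities by a bounded holomorphic extension. The closest earlier argument is that of Burns, Masur and Wilkinson \cite{BMW}, who used this method to obtain the weaker bound $\varrho^{-k}$. The extension of a K\"ahler metric off the diagonal goes back to Calabi \cite{Ca}. For the Weil-Petersson metric it is studied by Loustau and Sanders \cite{LS} and by El Emam \cite{EE}. In particular \cite{LS} identifies the affine structures defined by the extension with those of the Bers embeddings, and the formula for $A$ is an explicit form of that identification. The eigenvalue step is the finite dimensional case of a principle of Krein and Lax \cite{Lax}. The norm comparison is from Wolpert \cite{W3}; Bridgeman and Wu \cite{BW} made it, and the resulting curvature bounds, independent of the topology. Our contribution is the observation that the two radii bound $A$ as an operator, and that this bound alone gives equiboundedness.

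\section{Teichm\"uller space and its Bers embeddings.}\label{review}

Let $T$ be the Teichm\"uller space of a compact surface, possibly with punctures, of negative Euler characteristic. Write $z=x+iy$ and $d^2z=dx\,dy$. For a point $Y=\HH/\Gamma$ of $T$, let $V_Y$ be the finite dimensional space of harmonic Beltrami differentials, that is, of bounded $\Gamma$-invariant Beltrami differentials $y^2\overline{\varphi(z)}$ with $\varphi$ holomorphic. For $\|\mu\|_\infty<1$, let $Y^\mu$ be the quasiconformal deformation of $Y$ with coefficient $\mu$. We identify $V_Y$ with the tangent space at $Y$ by sending $\alpha$ to the initial velocity of $t\mapsto Y^{t\alpha}$. The Weil-Petersson metric is
\[
\langle\alpha,\beta\rangle\,=\,\int_{\HH/\Gamma}\alpha\bar\beta\,y^{-2}d^2z,\qquad \|\alpha\|_2^2=\langle\alpha,\alpha\rangle .
\]
A star denotes the adjoint for these Hermitian products.

Given $X\in T$, lift a quasiconformal map $Y\to X$ respecting the markings to a map $h:\HH\to\HH$. Let $W$ be the quasiconformal homeomorphism of $\CC$ which fixes $0$ and $1$, has the Beltrami coefficient of $h$ on $\HH$, and is conformal on the lower half plane $\LL$. With $\{W,\cdot\}$ the Schwarzian derivative, the Bers embedding based at $Y$ is
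\[
b_Y:T\to V_Y,\qquad b_Y(X)(z)\,=\,-2y^2\{W,\bar z\}.
\]
It does not depend on the choices made. We use four classical results, all to be found in \cite{IT}.

\begin{enumerate}
\item[(a)] (Bers.) The map $b_Y$ is a biholomorphism onto a domain in $V_Y$.
\item[(b)] (Kraus, Nehari.) For all $X$, $\|b_Y(X)\|_\infty\le3$.
\item[(c)] (Ahlfors-Weill \cite{AW}.) If $\mu\in V_Y$ and $\|\mu\|_\infty<1$, then $b_Y(Y^\mu)=\mu$. Thus $b_Y(T)$ contains the open unit ball, $b_Y(Y)=0$ and $db_Y(Y)=I$.
\item[(d)] (Ahlfors-Bers \cite{AB}.) For $\alpha\in L^\infty(\CC)$ and $t$ small, the quasiconformal homeomorphism $f^t$ of $\CC$ with coefficient $t\alpha$, fixing $0$ and $1$, is holomorphic in $t$, with initial derivative
\[
\dot f(w)\,=\,-\frac1\pi\int_\CC\alpha(z)\Big(\frac1{z-w}-\frac w{z-1}+\frac{w-1}z\Big)d^2z .
\]
\end{enumerate}

We also use the inequalities of Cauchy and Schwarz-Pick. If $F$ is a holomorphic map from the open unit ball of one finite dimensional normed space to another, with $\|F\|\le3$, then
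\begin{equation}\label{schwarz}
\|dF(p)\|\le\frac3{1-\|p\|},\qquad\mbox{and}\qquad \|F(0)\|\le3\|p\|\ \mbox{ if }F(p)=0 .
\end{equation}
Both reduce to one variable by restricting to a complex line through $p$ and composing with a linear functional of norm one.

\section{Exchanging the base point and the variable.}\label{exchange}

The following identity is McMullen's quasi-Fuchsian reciprocity \cite[Section 6]{Mc}. It expresses the symmetry of the kernel $(z-w)^{-4}$, and we include the proof.

\begin{lemma}\label{recip}
For $X,Y\in T$, the maps $db_Y(X):V_X\to V_Y$ and $db_X(Y):V_Y\to V_X$ are adjoint.
\end{lemma}

\begin{proof}
Take $h$ and $W$ as above, and let $\iota$ be complex conjugation. Uniformize $X$ so that $h$ fixes $0,1,\infty$, and extend $h$ to $\CC$ so that it commutes with $\iota$. The M\"obius group $G=W\Gamma W^{-1}$ acts on $\Omega^+=W(\HH)$ and $\Omega^-=W(\LL)$. The map $hW^{-1}$ identifies $\Omega^+/G$ conformally with $X$, and $\iota W^{-1}$ identifies $\Omega^-/G$ anticonformally with $Y$. Use these maps to pull back $\alpha\in V_X$ and $\beta\in V_Y$ to Beltrami differentials $\alpha^+$ on $\Omega^+$ and $\beta^-$ on $\Omega^-$. (The pullback of $\beta$ by $\iota$ is $\overline{\beta(\bar z)}$.)

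Apply (d) to $\alpha^+$, extended by zero. Then $f^t\circ W$ is the map defining $b_Y(X^{t\alpha})$. By the chain rule for the Schwarzian, the initial $t$-derivative of $\{f^t\circ W,\zeta\}$ on $\LL$ is $\dot f'''(W(\zeta))W'(\zeta)^2$, and by (d)
\[
\dot f'''(w)\,=\,-\frac6\pi\int_{\Omega^+}\frac{\alpha^+(z)}{(z-w)^4}\,d^2z,\qquad w\in\Omega^- .
\]
The substitution $w=W(\zeta)$ now gives
\begin{align}
\langle db_Y(X)\alpha,\beta\rangle\,&=\,-2\int_{\LL/\Gamma}\dot f'''(W(\zeta))\,W'(\zeta)^2\,\overline{\beta(\bar\zeta)}\,d^2\zeta\notag\\
&=\,\frac{12}\pi\int_{\Omega^-/G}\int_{\Omega^+}\frac{\alpha^+(z)\,\beta^-(w)}{(z-w)^4}\,d^2z\,d^2w.\label{kernel}
\end{align}
The double integral converges absolutely. Indeed by Koebe's theorem $\Omega^-$ contains the disc about $w$ of radius $r=\frac14|W'(\zeta)\Im\zeta|$, so that $\int_{\Omega^+}|z-w|^{-4}d^2z\le\pi r^{-2}$, and $\int_{\Omega^-/G}r^{-2}d^2w$ is $16$ times the area of $Y$. Since $(\phi(z)-\phi(w))^2=\phi'(z)\phi'(w)(z-w)^2$ for $\phi\in G$, the measure being integrated is invariant under the diagonal action of $G$. Thus (\ref{kernel}) is an integral over $(\Omega^+\times\Omega^-)/G$.

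Now exchange $X$ and $Y$. The map $\iota Wh^{-1}\iota$ is conformal on $\LL$ and has the coefficient of $h^{-1}$ on $\HH$, so it is the map defining $b_X(Y)$. It gives the mirror image of the previous configuration. The group is $\iota G\iota$, the domains are $\iota(\Omega^-)$ and $\iota(\Omega^+)$, and the pullbacks of $\beta$ and $\alpha$ are $\overline{\beta^-(\bar z)}$ and $\overline{\alpha^+(\bar w)}$. Hence the integral for $\langle db_X(Y)\beta,\alpha\rangle$ is the complex conjugate of (\ref{kernel}).
\end{proof}

\section{The variation of the metric tensor.}\label{variation}

Fix $R\in T$, and let $U$ be the open unit ball of $V=V_R$ in the supremum norm. For $\mu,\nu\in U$, introduce the transition map and its differential
\[
F_\nu\,=\,b_{R^\nu}\circ b_R^{-1},\qquad J_\nu(\mu)\,=\,dF_\nu(\mu):V\to V_{R^\nu}.
\]
Note that $J_0(\mu)=I$. By (c), $J_\mu(\mu)$ is the differential of $b_R^{-1}$ at $\mu$. In the embedding $b_R$, the Weil-Petersson metric at $\mu$ is therefore
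\[
g_\mu(\alpha,\beta)\,=\,\langle\cA(\mu)\alpha,\beta\rangle,\qquad\mbox{where}\quad \cA(\mu)\,=\,J_\mu(\mu)^*J_\mu(\mu).
\]
For a linear map, $\|\ \|_\infty$ and $\|\ \|_2$ denote the operator norms for the supremum and $L^2$ norms.

\begin{lemma}\label{extension}
There is a map $A:U\times U\to\End(V)$, holomorphic in $(\mu,\bar\nu)$, with $A(\mu,\mu)=\cA(\mu)$ and $A(\mu,0)=A(0,\nu)=I$, such that
\[
\|A(\mu,\nu)\|_\infty\le48\qquad\mbox{for}\quad\|\mu\|_\infty,\|\nu\|_\infty\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
The chain rule gives $J_\nu(\mu)=db_{R^\nu}(R^\mu)J_\mu(\mu)$, and likewise with $\mu$ and $\nu$ exchanged. So by Lemma \ref{recip} we may define $A$ by either of the expressions
\[
A(\mu,\nu)\,=\,J_\nu(\nu)^*J_\nu(\mu)\,=\,J_\mu(\nu)^*J_\mu(\mu).
\]
The first is holomorphic in $\mu$ for fixed $\nu$, and the second is antiholomorphic in $\nu$ for fixed $\mu$. By Hartogs' theorem $A$ is jointly holomorphic in $(\mu,\bar\nu)$. Clearly $A(\mu,\mu)=\cA(\mu)$. The first expression gives $A(\mu,0)=I$ and the second gives $A(0,\nu)=I$. Thus $J_\nu(\nu)^*J_\nu(0)=I$, and the adjoint can be eliminated:
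\[
A(\mu,\nu)\,=\,J_\nu(0)^{-1}J_\nu(\mu)\,=\,d(F_\nu^{-1})\big(F_\nu(0)\big)\circ dF_\nu(\mu).
\]
By (b) and (c), both $F_\nu$ and $F_\nu^{-1}$ are defined on the unit ball and bounded by $3$, so (\ref{schwarz}) applies to both. Let $\|\mu\|_\infty,\|\nu\|_\infty\le\frac14$. The right factor has norm at most $4$. Since $F_\nu(\nu)=0$, we have $\|F_\nu(0)\|_\infty\le\frac34$, and the left factor has norm at most $12$.
\end{proof}

\begin{theorem}\label{main}
For $k\ge1$ and $v_1,\dots,v_k\in V$, the operator $S=d_{v_1}\cdots d_{v_k}\cA(0)$ satisfies
\[
\|S\|_2\,\le\,\|S\|_\infty\,\le\,48\,(4k)^k\,\|v_1\|_\infty\cdots\|v_k\|_\infty .
\]
\end{theorem}

\begin{proof}
We may assume that each $\|v_j\|_\infty=1$. The function
\[
(s_1,\dots,s_k)\,\longmapsto\,A\Big(\sum s_jv_j,\sum\bar s_jv_j\Big)
\]
is holomorphic on the polydisc $|s_j|<1/(4k)$, is bounded there by $48$, and equals $\cA(\sum s_jv_j)$ for real $s$. Cauchy's inequality for $\partial^k/\partial s_1\cdots\partial s_k$ at the origin is the stated bound for $\|S\|_\infty$.

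The operators $\cA(\mu)$ are self-adjoint on the fixed Hermitian space $V$, and hence so is their real derivative $S$. So $S$ has an eigenvector $\alpha$ whose eigenvalue has absolute value $\|S\|_2$. Then $\|S\|_2\|\alpha\|_\infty=\|S\alpha\|_\infty\le\|S\|_\infty\|\alpha\|_\infty$.
\end{proof}

For an orthonormal basis $\{\mu_j\}$ of $V$ we have $d_{v_1}\cdots d_{v_k}g_{i\bar j}(0)=\langle S\mu_i,\mu_j\rangle$, which is at most $\|S\|_2$ in absolute value. This proves the Theorem of the Introduction.

By the triangle inequality, the bound for each norm persists when any of the $d_v$ are replaced by the complex derivatives $\partial_v=\frac12(d_v-id_{iv})$ or $\bar\partial_v=\frac12(d_v+id_{iv})$. Lemma \ref{extension} also shows that the metric is real analytic, and the identities $A(\mu,0)=A(0,\nu)=I$ say that its purely holomorphic and purely antiholomorphic derivatives vanish at the origin. This is the $\omega$-normality of the Bers embedding \cite[Theorem 4.5]{W1}.

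\section{Bounding the supremum norm.}\label{norms}

For the Corollary we need to bound $\|\mu\|_\infty$ in terms of Weil-Petersson quantities. The estimate is known \cite{W3,BW}, and we give a brief version of the Fourier series argument of those papers.

Fix $0<c_0\le\frac12$, and let $\sigma$ be the set of simple closed geodesics $\gamma$ on $R$ of length $\ell_\gamma\le c_0$. Gradients are defined by $d\ell(\mu)=\Re\langle\mu,\grad\ell\rangle$. A maximum over the empty set is zero.

\begin{lemma}\label{supnorm}
For $\mu\in V$ and $\gamma\in\sigma$, put $m_\gamma=|\langle\mu,\grad\log\ell_\gamma\rangle|$. There is a constant $C$, depending only on $c_0$, such that
\[
\|\mu\|_\infty\,\le\,C\|\mu\|_2+\max_{\gamma\in\sigma}m_\gamma,\qquad\mbox{and}\qquad m_\gamma\,\le\,\ell_\gamma^{-1/2}\|\mu\|_2 .
\]
\end{lemma}

\begin{proof}
Model a cusp on $\HH$ modulo $z\mapsto z+1$. Model the collar of $\gamma\in\sigma$ on the strip $|y|<\pi/2$ with metric $|dz|/\cos y$, modulo $z\mapsto z+\ell$, where $\ell=\ell_\gamma$. The horizontal circles have lengths $1/y$ and $\ell/\cos y$ respectively. By the collar lemma \cite[Chapter 4]{Bu}, the circles of length at most $1$ sweep out embedded regions of $R$, and off the circles of length less than $\frac12$ the injectivity radius is bounded below in terms of $c_0$. Off those circles the mean value inequality gives $|\mu|\le M$, where $M=C\|\mu\|_2$.

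In a cusp $\mu=y^2\bar\varphi$ with $\varphi=\sum_{n\ge1}a_ne^{2\pi inz}$. The maximum principle for $e^{-2\pi iz}\varphi$ gives $|\mu|\le My^2e^{-2\pi(y-1)}\le M$ for $y\ge1$.

In a collar $\mu=\bar\varphi\cos^2y$ with $\varphi=\sum_{n\in\mathbb Z}a_ne^{2\pi inz/\ell}$. Define $y_0\in[\pi/3,\pi/2)$ by $\cos y_0=\ell$. On the circles $y=\pm y_0$ we have $|\varphi|\le M\ell^{-2}$, and so $|a_n|\le M\ell^{-2}e^{-2\pi|n|y_0/\ell}$. At height $|y|=y_0-s\ell$, $s\ge0$, we have $\cos y\le(1+s)\ell$. A circle of length less than $\frac12$ thus has $s>1$, and on it
\[
|\mu|\,\le\,|a_0|+2M(1+s)^2\sum_{n\ge1}e^{-2\pi ns}\,\le\,|a_0|+M .
\]
Gardiner's formula \cite{Ga} reads
\[
d\ell_\gamma(\mu)\,=\,\frac2\pi\,\Re\int_0^\ell\!\int_{-\pi/2}^{\pi/2}\mu\,dy\,dx\,=\,\ell\,\Re\,\bar a_0 .
\]
Applied to $\mu$ and $i\mu$ it shows that $m_\gamma=|a_0|$, which proves the first inequality. For the second, Parseval's formula gives $\|\mu\|_2^2\ge\ell|a_0|^2\int_{-\pi/3}^{\pi/3}\cos^2y\,dy\ge\ell|a_0|^2$.
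\end{proof}

The choice $c_0=\frac12$ gives, with an absolute constant,
\begin{equation}\label{systole}
\|\mu\|_\infty\,\le\,(C+1)\,\varrho^{-1/2}\,\|\mu\|_2 .
\end{equation}

The direction-dependent bounds of \cite{W4} are stated with the invariant
\[
\Comp(\mu)\,=\,\frac{N+\|\mu_0\|_2}{\|\mu\|_2},\qquad N\,=\,\max_{\gamma\in\sigma}\ell_\gamma^{-1/2}|\langle\mu,\lambda_\gamma\rangle|\,=\,\tfrac12\max_{\gamma\in\sigma}m_\gamma .
\]
Here $\lambda_\gamma=\grad\ell_\gamma^{1/2}$, the vector $\mu_0$ is the component of $\mu$ orthogonal to all $\lambda_\gamma$, $\gamma\in\sigma$, and $c_0$ is sufficiently small for the topological type. To translate the lemma we quote \cite[Lemma 3.12]{W2}: for simple closed geodesics $\gamma,\gamma'$, equal or disjoint and of length at most $L$,
\begin{equation}\label{pairing}
\langle\grad\ell_\gamma,\grad\ell_{\gamma'}\rangle\,=\,\frac2\pi\ell_\gamma\delta_{\gamma\gamma'}+O(\ell_\gamma^2\ell_{\gamma'}^2),
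\end{equation}
with constant depending on $L$. The set $\sigma$ has at most $n=\dim_\CC T$ elements. So for small $c_0$ the Gram matrix of the $\lambda_\gamma$ is at least $\frac1{4\pi}I$, and
\[
\|\mu-\mu_0\|_2^2\,\le\,4\pi\sum_{\gamma\in\sigma}|\langle\mu,\lambda_\gamma\rangle|^2\,\le\,4\pi nc_0N^2\,\le\,N^2 .
\]
Hence $\Comp(\mu)\ge1$, and Lemma \ref{supnorm} gives
\begin{equation}\label{comp}
\|\mu\|_\infty\,\le\,(C+2)\Comp(\mu)\,\|\mu\|_2 .
\end{equation}

\section{Applications.}

Let $\mathbf D$ be the Weil-Petersson connection and $\mathbf R(u,v)$ its curvature endomorphism. In a covariant derivative of curvature, a value of the Christoffel symbols may itself serve as a direction of differentiation. For this reason we use both operator norms of Theorem \ref{main}.

\begin{theorem}\label{curvature}
For each $m\ge0$ there is a constant $C_m$, depending only on $m$, such that for every surface $R$ and all $v_1,\dots,v_{m+2},\alpha,\beta\in V_R$,
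\[
\big|\langle(\mathbf D^m\mathbf R)(v_1,\dots,v_{m+2})\alpha,\beta\rangle\big|\,\le\,C_m\,\|v_1\|_\infty\cdots\|v_{m+2}\|_\infty\,\|\alpha\|_2\|\beta\|_2 .
\]
\end{theorem}

\begin{proof}
Work in the embedding $b_R$, with constant vector fields. The metric is K\"ahler \cite{Ah}, so $\mathbf D_v=d_v+\Theta(v)$ with $\Theta(v)=\cA^{-1}\partial_v\cA$, and
\[
\mathbf R(u,v)\,=\,d_u\Theta(v)-d_v\Theta(u)+[\Theta(u),\Theta(v)].
\]
An $\End(V)$-valued tensor $S(v_1,\dots,v_r)$ on $U$ has covariant derivative
\[
\mathbf D_vS\,=\,d_vS+[\Theta(v),S]-\sum_{j=1}^rS(v_1,\dots,\Theta(v)v_j,\dots,v_r).
\]
Say that such a tensor, given for every $R$, is \emph{controlled} if for each $k\ge0$ both operator norms of $d_{u_1}\cdots d_{u_k}S(v_1,\dots,v_r)$ at the origin are at most $\prod\|u_i\|_\infty\prod\|v_j\|_\infty$ times a constant independent of $R$ and its type. By the Leibniz rule, sums, products and derivatives of controlled tensors are controlled. So is the result of replacing an argument $v_j$ by $S'(v)v_j$ with $S'$ controlled, since the initial derivatives of $S'(v)v_j$ are bounded in the supremum norm.

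Theorem \ref{main} says that $\cA$ is controlled. So is $\cA^{-1}$, because $\cA(0)=I$ and $d(\cA^{-1})=-\cA^{-1}(d\cA)\cA^{-1}$. The formulas above show in turn that $\Theta$, $\mathbf R$ and each $\mathbf D^m\mathbf R$ are controlled. The assertion is the $L^2$ bound with $k=0$.
\end{proof}

The complex components of $\mathbf D^m\mathbf R$ are fixed linear combinations of the quantities just estimated, with some $v_j$ replaced by $iv_j$. Inserting (\ref{comp}) in Theorems \ref{main} and \ref{curvature} therefore gives the final theorem of \cite{W4}.

\begin{theorem}\label{final}
Fix the topological type and a sufficiently small $c_0$. Let $\mu_1,\dots,\mu_n$ be an orthonormal basis of $V_R$, with coordinates $\mu=\sum t_j\mu_j$, and let $\nu_1,\dots,\nu_m\in V_R$ have unit $L^2$ norm. Then, with constants independent of $R$,
\[
\Big|\frac{\partial^{k_1+\cdots+k_n}g_{i\bar j}}{\partial t_1^{k_1}\cdots\partial t_n^{k_n}}(0)\Big|\,\le\,C_{\mathbf k}\prod_{p=1}^n\Comp(\mu_p)^{k_p},
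\]
where any of the derivatives $\partial/\partial t_p$ may be replaced by $\partial/\partial\bar t_p$, and
\[
\big|\mathbf D_{\nu_1}\cdots\mathbf D_{\nu_m}\mathbf R_{i\bar jp\bar q}\big|\,\le\,C'_m\Comp(\mu_p)\Comp(\mu_q)\prod_{r=1}^m\Comp(\nu_r).
\]
\end{theorem}

We finish with the Corollary. Inserting (\ref{systole}) in place of (\ref{comp}) gives the powers $\varrho^{-k/2}$ and $\varrho^{-(m+2)/2}$, with constants depending only on the order. On a compact subset of moduli space, $\varrho$ is bounded below.

Near a point of the compactification divisor, choose $c_0$ so that $\sigma$ consists of the geodesics being pinched. The directions parallel to the divisor can be described in two ways. The first is as the vectors $\mu$ orthogonal to $\grad\ell_\gamma$ for all $\gamma\in\sigma$. For these, Lemma \ref{supnorm} gives $\|\mu\|_\infty\le C\|\mu\|_2$. The second, used in \cite{W4}, is by a frame of gradients $\mu=\grad\ell_{\gamma'}$, for simple geodesics $\gamma'$ of bounded length disjoint from $\sigma$. For these, (\ref{pairing}) bounds $\|\mu\|_2$ and shows that $m_\gamma=O(\ell_\gamma)$, so Lemma \ref{supnorm} again bounds $\|\mu\|_\infty$. With either description, Theorems \ref{main} and \ref{curvature} give uniform bounds for the derivatives of the metric and the covariant derivatives of its curvature.

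\end{document}
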